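\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\title{Degree conditions for embedding unbalanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besomi, Pavez-Sign\'e and Stein conjectured that, for $0\le\alpha<\frac13$, minimum degree $(1+\alpha)\frac k2$ and maximum degree $2(1-\alpha)k$ force every tree with $k$ edges. The case $\alpha=0$ is their $2k$--$\frac k2$ conjecture. We prove an approximate version for all trees with a colour class of size $o(k)$, with no bound on the maximum degree of the tree or on the order of the host graph. These trees include the ones that show the conjecture to be sharp.

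For the same trees, we also obtain a maximum degree bound for minimum degrees below $\frac k2$, which is asymptotically attained by a two-parameter family of examples.
\end{abstract}

\tableofcontents

\section{Introduction}

How large must the degrees of a graph be for it to contain every tree with $k$ edges? Minimum degree $k$ is enough, since the tree can then be embedded one vertex at a time. Erd\H os and S\'os conjectured that average degree greater than $k-1$ is enough as well. This was proved in 2026 by the AI model GPT-6 Astra; see~\cite{RiSc,Wood} for accounts of the proof.

Other conditions allow the average degree to be much smaller. Havet, Reed, Stein and Wood~\cite{HRSW} conjectured that minimum degree $\lfloor\frac{2k}3\rfloor$ suffices as soon as a single vertex has degree $k$. Besomi, Pavez-Sign\'e and Stein proposed that the minimum degree can be lowered further, in exchange for a larger maximum degree.

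\begin{conjecture}[Besomi, Pavez-Sign\'e and Stein~\cite{BPS1,BPS2}]\label{conj}
Let $k\in\mathbb N$ and $\alpha\in[0,\frac13)$. If $\delta(G)\ge(1+\alpha)\frac k2$ and $\Delta(G)\ge2(1-\alpha)k$, then $G$ contains every tree with $k$ edges.
\end{conjecture}

The case $\alpha=0$ is known as the \emph{$2k$--$\frac k2$ conjecture}. Hyde and Reed~\cite{HR} found a counterexample to its exact form, and suggested that it holds with strict inequalities. The constants in Conjecture~\ref{conj} come from the following construction, whose case $r=2$ is due to~\cite{BPS1,BPS2}.

\begin{example}\label{ex}
Let $j\ge1$, $r\ge2$, $s\ge2$ and $t=jr+1$. Let $T$ consist of $t$ stars with $s$ leaves each, and a vertex $z$ joined to their centres, so that $k=t(s+1)$. Let $G$ consist of $r$ disjoint complete bipartite graphs with sides of sizes $(t-1)s$ and $(j+1)s-1$, and a vertex $x$ joined to all the larger sides. Then
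\[\delta(G)=(j+1)s\qquad\text{and}\qquad\Delta(G)=r(t-1)s,\]
and $G$ does not contain $T$.
\end{example}

Indeed, if $z$ is mapped to $x$, then the leaves of some $j+1$ stars have to fit into one of the smaller sides. Otherwise, $z$ and the leaves of at least $t-1$ stars have to fit into a single side. Both are impossible. With $r=2$ and $s\to\infty$, we see that Conjecture~\ref{conj} is asymptotically sharp for $\alpha=\frac15,\frac17,\frac19,\dots$, and hence also for $\alpha=0$.

\medskip

Previous results with the constants of Conjecture~\ref{conj} concern trees of small maximum degree. An approximate version was proved in~\cite{BPS1,BPS2} for dense host graphs and $\Delta(T)\le k^{1/67}$. Pokrovskiy, Versteegen and Williams~\cite{PVW} proved the conjecture for fixed $\alpha>0$ and large trees of constant maximum degree, in arbitrary host graphs, and obtained an approximate result for $\alpha=0$.

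Results that apply to all trees assume more about the host graph. Hyde and Reed~\cite{HR} showed that minimum degree $\frac k2$ suffices if the maximum degree is a large enough function of $k$. Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS} showed, in dense graphs, that minimum degree $(1+o(1))\frac k2$ suffices if a positive proportion of the vertices have degree $(1+o(1))k$.

The trees of Example~\ref{ex} lie outside the range of~\cite{BPS1,BPS2,PVW}: they have vertices of degree at least $\sqrt k$, and of linear degree when $t$ is fixed. They are also very unbalanced. Our main result is an approximate version of Conjecture~\ref{conj} for all very unbalanced trees, whatever their degrees.

\begin{theorem}\label{main}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all $k\in\mathbb N$ and $\alpha\in[0,\frac13]$.\\
If $\delta(G)\ge(1+\eps)(1+\alpha)\frac k2$ and $\Delta(G)\ge2(1+\eps)(1-\alpha)k$, then $G$ contains every $k$-edge tree that has a colour class of size at most $\gamma k$.
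\end{theorem}

As far as we know, this is the first result with the constants of Conjecture~\ref{conj} for a broad class of trees with vertices of linear degree. By Example~\ref{ex}, it is asymptotically best possible for $\alpha=0$ and for $\alpha=\frac13,\frac15,\frac17,\dots$. Taking $\alpha$ small gives the following form of the $2k$--$\frac k2$ conjecture.

\begin{corollary}\label{cor}
For every $\eps>0$ there is $\gamma>0$ such that every graph with minimum degree at least $(1+\eps)\frac k2$ and maximum degree at least $2k$ contains every $k$-edge tree that has a colour class of size at most $\gamma k$.
\end{corollary}

If the minimum degree is below $\frac k2$, then no bound on the maximum degree forces all trees, not even all unbalanced ones~\cite{BPS2}. The tree must at least have a vertex whose removal leaves components that are not much larger than the minimum degree. Our method applies in this range too.

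\begin{theorem}\label{main2}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all $k\in\mathbb N$ and all $b,\delta>0$ with $b+\eps\le\delta\le\frac12$.\\
Let $T$ be a $k$-edge tree that has a colour class of size at most $\gamma k$, and a vertex $z$ such that each component of $T-z$ has at most $bk$ vertices. If
\[\delta(G)\ge(1+\eps)\delta k\qquad\text{and}\qquad\Delta(G)\ge(1+\eps)\frac{(1-b)^2}{\delta-b}\,k,\]
then $G$ contains $T$.
\end{theorem}

For all $j\ge1$ and $r\ge3$, Example~\ref{ex} shows that Theorem~\ref{main2} is asymptotically sharp at $b=\frac1t$ and $\delta=\frac{j+1}t$. The case $j=1$, $r=3$ is worth noting. It gives a tree made of four equal stars that is missed by a graph of minimum degree $\frac k2-2$ and maximum degree $\frac{9k}4-9$. So Corollary~\ref{cor} fails just below $\frac k2$, even if $T-z$ has only components of order $\frac k4$.

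\medskip

We do not prove the approximate form of Conjecture~\ref{conj} for all trees. Our argument needs one colour class to be small, and Section~\ref{sec:conc} explains why.

Section~\ref{sec:outline} contains an outline of the proof, and Section~\ref{sec:prelim} some standard tools. We prepare the tree in Section~\ref{sec:tree} and the host graph in Section~\ref{sec:host}. The key lemma is proved in Section~\ref{sec:key}, and both theorems are deduced from it in Section~\ref{sec:proofs}.

\section{Outline of the proof}\label{sec:outline}

We describe the case $\alpha=0$, measuring sizes in multiples of $k$ and ignoring error terms.

Call the vertices of the small colour class of $T$ \emph{centres}. Almost all vertices of $T$ are leaves attached to centres. So it is enough to embed the few remaining vertices in such a way that the neighbourhoods of the centres satisfy Hall's condition. The regularity lemma allows us to send many centres to vertices with similar neighbourhoods.

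Let $x$ be a vertex of degree $2$. As in~\cite{HRSW,BPS1}, we map a vertex $v$ of $T$ to $x$ and embed the branches at $v$ in turn. Suppose that $v$ is not a centre, and that we get stuck at a branch $F$ of size $f$. Then each neighbour of $x$ has more than $\frac12-f$ neighbours in the used set $U$, where $|U|\le1-f$. We now try to start again with the root of $F$ at $x$. The part $T-F$ then has to be embedded without the help of $x$, but it only has size $1-f$. This is easy if $U$ contains vertices of degree $1-f$. Otherwise, counting the edges between $N(x)$ and $U$ gives
\[2\left(\tfrac12-f\right)<(1-f)^2.\]
This misses being a contradiction by $f^2$.

To recover the missing term, we embed a large part of $T$, of size $\mu$, inside essentially one neighbourhood. Any two vertices $y_0,y_1$ used by this part have a common neighbour. If $|N(y_0)\cup N(y_1)|\ge1-f$, then $T-F$ can be embedded by dividing its centres between vertices like $y_0$ and vertices like $y_1$. If this never happens, then all these vertices have few neighbours outside $N(y_0)$. Repeating the count on $N(x)\setminus N(y_0)$ adds $\frac12(\mu+f-\frac12)$ to the left-hand side, and this will be enough. This improved count is our key lemma, Lemma~\ref{lem:key}.

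We can thus move $x$ to the root of $F$. We still have to embed the branches inside $F$, and may get stuck again. In that case we move $x$ one step further into $F$, and so on. As the tree is finite, the process has to end with an embedding.

The distinction made at the first step, between dividing the branches into two groups and exploiting one large branch, is modelled on the proof in~\cite{BPS2}. That proof relies on the components of a reduced graph. These are of little use here, since a star of linear size cannot be spread over a component.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a set $X$ of vertices, $N(X)$ is the union of the neighbourhoods of its vertices, and $\deg(y,X)=|N(y)\cap X|$. For sets $X$ and $Y$, not necessarily disjoint, $e(X,Y)$ is the number of adjacent pairs in $X\times Y$. We write $a\ll b$ if $a$ is chosen small enough in terms of $b$.

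We use Hall's theorem in its defect form. Suppose we are given sets $N_s$ and integers $n_s\ge0$ such that $|\bigcup_{s\in J}N_s|\ge\sum_{s\in J}n_s-q$ for every set $J$ of indices. Then there are disjoint sets $U_s\subseteq N_s$ with $|U_s|\le n_s$ and $\sum_s(n_s-|U_s|)\le q$.

\subsection{The regularity lemma}

The density of a pair of disjoint sets is $d(P,D)=e(P,D)/(|P||D|)$. The pair is \emph{$\xi$-regular} if $|d(Y,X)-d(P,D)|<\xi$ for all $Y\subseteq P$ and $X\subseteq D$ with $|Y|>\xi|P|$ and $|X|>\xi|D|$. We need the degree form of Szemer\'edi's regularity lemma, in the usual version that respects a given initial partition (see~\cite{KS}).

\begin{lemma}\label{lem:reg}
For every $\xi>0$ there is $M$ such that the following holds for all $\eta\in[0,1]$. Let $\Gamma$ be a graph on $n\ge M$ vertices, and let $A,B\subseteq V(\Gamma)$. Then $V(\Gamma)$ can be partitioned into a set of at most $\xi n$ exceptional vertices and at most $M$ clusters of equal size, and $\Gamma$ has a spanning subgraph $\Gamma'$, such that
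\begin{enumerate}[(i)]
\item each cluster is contained in or disjoint from $A$, and likewise for $B$;
\item in $\Gamma'$, each cluster is independent, and each pair of clusters is $\xi$-regular with density $0$ or greater than $\eta$; and
\item $\deg_{\Gamma'}(y)\ge\deg_\Gamma(y)-(\eta+\xi)n$ for every vertex $y$.
\end{enumerate}
\end{lemma}

The next fact follows directly from the definition of regularity.

\begin{fact}\label{fact}
Let $(P,D)$ be $\xi$-regular with density $d$, where $|P|=|D|=m$. Let $X\subseteq D$ and $Y\subseteq P$. Then
\begin{enumerate}[(i)]
\item $e(Y,X)\le d|X||Y|+\xi m^2$;
\item the average of $\big|\deg(y,X)-d|X|\big|$ over $y\in P$ is at most $3\xi m$; and
\item all but at most $\xi m$ vertices of $P$ have at least $(d-\xi)m$ neighbours in $D$.
\end{enumerate}
\end{fact}

\section{The skeleton of the tree}\label{sec:tree}

The following setting is fixed for the rest of the proof. We choose constants
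\[\gamma\ll\tfrac1M\ll\xi\ll\eta\ll\theta\ll\eps\le\tfrac1{10},\]
where $M$ is at least the number given by Lemma~\ref{lem:reg}. Let $\delta\in[\eps,\frac23]$ and $\Delta\in[1,\frac1\eps]$ be real numbers. Let $T$ be a $k$-edge tree with a colour class of size at most $\gamma k$. In particular, $k\ge1/\gamma$ is large. Put $K=(1+\eps)k$. Let $G$ be a graph with a vertex $x$ such that, writing $H=G-x$,
\begin{equation}\label{eq:setting}
\delta(H)\ge(\delta+\eps)K\qquad\text{and}\qquad\deg_G(x)\ge(\Delta+\eps)K.
\end{equation}
Fix a set $A$ of $\lceil(\Delta+\eps)K\rceil$ neighbours of $x$. After decreasing $\eps$, the hypotheses of both our theorems take the form~\eqref{eq:setting}. Aiming for a contradiction, we assume throughout that
\begin{center}
\emph{$G$ does not contain $T$.}
\end{center}

The vertices of the small colour class of $T$ are called \emph{centres}. The vertices of the other class that are not leaves are called \emph{connectors}. The \emph{skeleton} $S$ is the subtree of $T$ formed by the centres and the connectors. Every connector has degree at least two in $S$. So there are fewer connectors than centres, and $|S|<2\gamma k$.

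The \emph{mass} of a centre $s$ is $\omega(s)=\deg_T(s)/k$, and connectors have mass $0$. The mass of a set or a subgraph is the sum of the masses of its vertices. Thus $\omega(S)=1$. A \emph{branch at $v\in V(S)$} is a component of $S-v$, and its \emph{root} is its neighbour of $v$. Every branch contains a centre, and so has positive mass.

\begin{definition}[Placement]
Let $F$ be a union of branches at $v$. A \emph{placement} of $F$ consists of an embedding $\phi$ of $F$ in $H$ that maps all roots to $A$, and of disjoint sets $U_s\subseteq N_H(\phi(s))$, one for each centre $s$ of $F$, such that
\begin{equation}\label{eq:short}
|U_s|\le\omega(s)K\qquad\text{and}\qquad\sum_s\big(\omega(s)K-|U_s|\big)\le2\theta K+|F|.
\end{equation}
We write $U$ for the union of the sets $U_s$.
\end{definition}

The sets $U_s$ may meet the image of $\phi$. They only serve to certify Hall's condition.

\begin{lemma}\label{lem:hall}
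There is no embedding $\phi$ of $S$ in $G$ with $|N_G(\phi(J))|\ge(\omega(J)-3\theta)K$ for all sets $J$ of centres. In particular, there is no vertex $v$ for which the union of all branches at $v$ has a placement.
\end{lemma}

\begin{proof}
Suppose that $\phi$ exists. We claim that $|N_G(\phi(J))|\ge\omega(J)k+2\gamma k$ for each non-empty $J$. If $\omega(J)\le\delta$, this follows from~\eqref{eq:setting}. Otherwise it holds because $\omega(J)(K-k)\ge\eps^2k$. At most $\omega(J)k$ vertices of $T-S$ are attached to $J$, so Hall's theorem extends $\phi$ to an embedding of $T$, a contradiction.

Given a placement of all branches at $v$, map $v$ to $x$. The condition holds for $J\not\ni v$ by~\eqref{eq:short}, and for $J\ni v$ because $|A|\ge K$.
\end{proof}

We will repeatedly use the following observation. Suppose that a placement is given, and that further branches of total mass $f$ have been embedded, disjointly from the earlier ones and with their roots in $A$. If the image of each new centre has at least $fK$ neighbours outside $U$, then we can greedily choose new sets $U_s$ of size $\lfloor\omega(s)K\rfloor$, and so extend the placement.

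\section{Preparing the host graph}\label{sec:host}

\subsection{Passing to a dense part}

Since $H$ may be sparse, we first locate a set of $O(k)$ vertices to which the regularity lemma can be applied.

\begin{lemma}\label{lem:crowd}
Let $X\subseteq V(H)$ and $\beta\ge\theta$. Then at most $2|X|/\beta$ vertices of $H$ have at least $\beta K$ neighbours in $X$.
\end{lemma}

\begin{proof}
Suppose that the set $Z$ of these vertices is larger. Consider the bipartite graph between disjoint copies of $Z$ and $X$ whose edges are the adjacent pairs. Repeatedly delete vertices of $Z$ of degree less than $\beta K/2$, and vertices of $X$ of degree less than $K$. We lose at most $\beta K|Z|/2+K|X|<\beta K|Z|$ edges, so some edges remain. As $\beta K/2\ge2\gamma k$, we can greedily embed $S$ in $H$ along the remaining edges, with the centres in $X$. The images of the centres have degree at least $k$, so the leaves can be added greedily, a contradiction.
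\end{proof}

\begin{lemma}\label{lem:free}
Every set $U\subseteq V(H)$ with $|U|\le K$ is contained in a set $Y$ with $|Y|\le25K/\eps^2$ such that each vertex of $H-Y$ has at least $\delta K$ neighbours outside $U$, and at least $2\gamma k$ neighbours outside $Y$.
\end{lemma}

\begin{proof}
Let $Y_0$ consist of $U$ and all vertices with at least $\eps K/2$ neighbours in $U$. By Lemma~\ref{lem:crowd}, $|Y_0|\le5K/\eps$. Starting from $H-Y_0$, repeatedly delete vertices of degree less than $2\gamma k$, and let $Y_1$ be the set of deleted vertices. The degrees in $H-Y_0$ of the vertices of $Y_1$ sum to at most $4\gamma k|Y_1|$. So at least half of these vertices have at least $\eps K$ neighbours in $Y_0$. Lemma~\ref{lem:crowd} gives $|Y_1|\le4|Y_0|/\eps$, and we take $Y=Y_0\cup Y_1$.
\end{proof}

Let $B$ be the set of vertices of $H$ with at least $\theta K$ neighbours in $A$. Let $C$ be the set of vertices of $H$ with at least $\theta K$ neighbours in $B$. Put $W=A\cup B\cup C$. By Lemma~\ref{lem:crowd}, we have $K\le|W|\le K/\theta^3$.

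\begin{lemma}\label{lem:dense}
Suppose that some of the branches at $v$ have a placement, and that each of the others has mass at most $\delta$.
\begin{enumerate}[(i)]
\item If $v$ is a connector, then all but at most $\eps K/4$ vertices of $A$ have more than $\eps K/4$ neighbours in $B$.
\item If $v$ is a centre, then all but at most $\eps K/4$ vertices of $A$ have fewer than $\eps K/2$ neighbours in $H-B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the set $A_0$ of exceptions has more than $\eps K/4$ vertices. We show that the remaining branches can then be placed one by one, contrary to Lemma~\ref{lem:hall}.

Take $Y$ from Lemma~\ref{lem:free} for the current set $U$. Since $e(A,Y\setminus B)\le\theta K|Y|$ and $\theta\ll\eps$, some $y\in A_0$ outside the image of $\phi$ has at most $\eps K/4$ neighbours in $Y\setminus B$. In case~(i), $y$ has at least $\delta K$ neighbours outside $Y$. In case~(ii), it has at least $\eps K/4$ such neighbours, and the root of the next branch is a connector. Map this root to $y$, and embed the rest of the branch greedily in $H-Y$. The image of each new centre has at least $\delta K$ neighbours outside $U$, so the placement extends.
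\end{proof}

\subsection{Placing branches in clusters}

Apply Lemma~\ref{lem:reg} to $H[W]$, with the sets $A$ and $B$. Obtain $H'$ from $H$ by deleting the exceptional vertices and the discarded edges. Note that $H'$ retains all of $V(H)\setminus W$. At most $\theta K$ vertices are deleted, and each remaining vertex loses at most $\theta K$ neighbours. \emph{From now on, neighbourhoods, degrees and densities are taken in $H'$}, unless we say otherwise.

Let $m$ be the size of the clusters, so that $m\ge K/(2M)$. Two clusters are \emph{adjacent} if they have positive density, and we put $d(P,P)=0$. Let $\cA$ be the set of clusters in $A$ that are adjacent to some cluster. Let $\cB$ be the set of clusters in $B$ that are adjacent to some cluster of $\cA$. For $v\in V(S)$, put
\[\cR(v)=\begin{cases}\cA&\text{if $v$ is a connector,}\\ \cB&\text{if $v$ is a centre.}\end{cases}\]
These are the clusters to which we will send centres when $v$ is mapped to $x$.

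\begin{definition}[Group]
Consider a placement of some branches at $v$. A set $J$ of placed centres is \emph{anchored} at a cluster $Q$ if $\phi(J)\subseteq Q$ and $U_s\subseteq N(\phi(s))$ for all $s\in J$. It is a \emph{group} if, in addition, $\omega(J)\le\delta$ and one of the following holds:
\begin{itemize}
\item $Q\in\cR(v)$; or
\item $v$ is a connector and $J$ contains no neighbour of $v$.
\end{itemize}
\end{definition}

A union $F$ of further branches at $v$, with $\omega(F)\le\delta$, is \emph{blocked} if the placement cannot be extended to $F$ in such a way that the centres of $F$ form a group.

\begin{lemma}\label{lem:block}
Suppose that branches at $v$ of total mass $u$ are placed, and that each of the others has mass at most $\delta$. Let $F$ be blocked, with mass $f>0$. Put
\begin{equation}\label{eq:rho}
\tau=\delta-f\qquad\text{and}\qquad
\rho=\begin{cases}\Delta&\text{if $v$ is a connector,}\\ \delta(\Delta-u)/f&\text{if $v$ is a centre.}\end{cases}
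\end{equation}
Then there is a set $R\subseteq\bigcup\cR(v)$, missing at most $\theta K$ vertices of $\bigcup\cR(v)$, such that
\begin{enumerate}[(i)]
\item each vertex of $R$ has at least $(\tau+\frac\eps2)K$ neighbours in $U$; and
\item $|R|\ge(\rho+\frac\eps4)K$.
\end{enumerate}
Moreover,
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item if $v$ is a centre, then there is $A'\subseteq\bigcup\cA$ with $|A'|\ge(\Delta-u+\frac\eps2)K$ such that $e(A',X)\le fK|X|+\sqrt\theta K^2$ whenever $|X|\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{good} if it has at least $fK$ neighbours outside $U$. Suppose that some $P\in\cR(v)$ contains at least $\eta m$ good vertices. Choose a cluster $Q$ adjacent to $P$, with $Q\in\cA$ if $v$ is a centre. By regularity, there are at least $\eta^2m^2/2$ edges between $Q$ and the good vertices of $P$. These edges contain a subgraph of minimum degree at least $\eta^2m/4\ge2\gamma k$. Embed $F$ greedily in this subgraph, with the centres in $P$ and avoiding the image of $\phi$. The roots go to $A$ and the centres go to good vertices. So $F$ is not blocked, a contradiction.

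Hence $\bigcup\cR(v)$ contains at most $\eta|W|\le\theta K$ good vertices. Let $R$ consist of its other vertices. Then (i) holds, since $\delta(H')\ge(\delta+\eps-\theta)K$.

Let $v$ be a connector. Every vertex of $A$ that lies in $H'$ and has more than $\eps K/4$ neighbours in $B$ in the graph $H$ belongs to $\bigcup\cA$. So (ii) follows from Lemma~\ref{lem:dense}(i).

Let $v$ be a centre. Let $A'$ consist of the vertices of $A\setminus U$ that lie in $H'$ and have fewer than $\eps K/2$ neighbours in $H-B$ in the graph $H$. By Lemma~\ref{lem:dense}(ii), $|A'|\ge(\Delta-u+\frac\eps2)K$. Each vertex of $A'$ has at least $(\delta+\frac\eps2-\theta)K$ neighbours in $B$. So it lies in $\bigcup\cA$, and these neighbours lie in $\bigcup\cB$. In particular, it has at least $\delta K$ neighbours in $R$. On the other hand, each vertex of $R$ has fewer than $fK$ neighbours in $A'$. Thus $|R|\ge\delta|A'|/f$, which gives (ii), as $f\le\delta$.

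Finally, a vertex outside $\bigcup\cB$ has fewer than $\theta K$ neighbours in $A'$, and at most $\theta K$ vertices of $\bigcup\cB$ lie outside $R$. So $e(A',X)\le fK|X|+\theta K|X|+\theta K|A|$, and (iii) follows.
\end{proof}

In particular, nothing is blocked as long as no branch has been placed.

\section{The key embedding lemma}\label{sec:key}

\subsection{Embedding with two clusters}

Let $R$ be a set of vertices that lie in clusters. For clusters $P$, $P_0$ and $P_1$, put
\begin{align*}
a(P)&=\frac1K\sum_Dd(P,D)\,|R\cap D|,\qquad\qquad\bar a(P)=\max\{\delta,a(P)\},\\
\lambda(P_0,P_1)&=\frac1K\sum_D\big(1-d(P_0,D)\big)\,d(P_1,D)\,|R\cap D|,
\end{align*}
where the sums run over all clusters $D$. Thus $\lambda(P_0,P_1)$ measures how many neighbours in $R$ a typical vertex of $P_1$ adds to those of a typical vertex of $P_0$. Observe that
\begin{equation}\label{eq:span}
\bar a(P_0)+\lambda(P_0,P_1)\ge a(P_1).
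\end{equation}

\begin{lemma}\label{lem:pair}
Let $Q$ be a cluster adjacent to the clusters $P_0$ and $P_1$, which may coincide. Let $L$ be a subtree of $S$ whose centres are partitioned into sets $J_0$ and $J_1$ with
\[\omega(J_0)\le\delta,\qquad\omega(J_1)\le\bar a(P_1)\qquad\text{and}\qquad\omega(L)\le\bar a(P_0)+\lambda(P_0,P_1).\]
Then there are an embedding $\phi$ of $L$ in $H'$ with $\phi(J_i)\subseteq P_i$ for $i=0,1$, and disjoint sets $U_s\subseteq N(\phi(s))$ that satisfy~\eqref{eq:short} for $F=L$.\\
Moreover, let $v$ be a connector in $L$, and let $Q_0$ be a cluster adjacent to each $P_i$ for which $J_i$ contains a neighbour of $v$. Then we may require that $\phi(v)\in Q_0$.
\end{lemma}

\begin{proof}
Call $(y_0,y_1)\in P_0\times P_1$ \emph{typical} if
\[|N(y_0)\cup N(y_1)|\ge\big(\bar a(P_0)+\lambda(P_0,P_1)-\theta\big)K.\]
The left-hand side is at least $\max\{\delta K,\deg(y_0,R)\}+\deg(y_1,R\setminus N(y_0))$. Choose $y_0$ and $y_1$ independently and uniformly. Apply Fact~\ref{fact}(ii) to $y_0$ and each set $R\cap D$, and then to $y_1$ and each set $(R\cap D)\setminus N(y_0)$. We find that the last expression differs from $(\bar a(P_0)+\lambda(P_0,P_1))K$ by at most $9\xi|W|$ in expectation. By Markov's inequality, at most $\sqrt\xi m^2$ pairs are not typical. In the same way, all but at most $\sqrt\xi m$ vertices of $P_1$ have degree at least $(\bar a(P_1)-\theta)K$.

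Discard the exceptional vertices of $P_1$ just mentioned. Also discard the vertices of $P_0$ and $P_1$ with fewer than $(\eta-\xi)m$ neighbours in $Q$, and the vertices of $Q$ with fewer than $(\eta-\xi)m$ neighbours in $P_0$ or in $P_1$. Call the remaining sets $P_0'$, $P_1'$ and $Q'$. By Fact~\ref{fact}(iii), each has at least $(1-2\sqrt\xi)m$ vertices.

We embed $L$ one vertex at a time, keeping the embedded part connected. If $v$ is given, we start by mapping it to a vertex of $Q_0$ with at least $(\eta-\xi)m$ neighbours in each $P_i$ that is to receive a neighbour of $v$. Every other vertex is mapped to a uniformly random unused vertex of the appropriate set, adjacent to the image of its embedded neighbour if it has one. The appropriate set is $P_i'$ for a vertex of $J_i$, and $Q'$ for a connector. There are always at least $\eta m/2$ choices. Hence, for $s\in J_0$ and $s'\in J_1$, the pair $(\phi(s),\phi(s'))$ fails to be typical with probability at most $4\sqrt\xi/\eta^2\le\theta^2$. Fix an outcome in which the sum of $\omega(s)\omega(s')$ over all such pairs is at most $\theta^2$.

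By the defect form of Hall's theorem, it remains to show that
\[|N(\phi(J))|\ge(\omega(J)-2\theta)K\]
for every set $J$ of centres of $L$. This is clear if $J$ contains centres $s\in J_0$ and $s'\in J_1$ whose images form a typical pair. Otherwise $\omega(J\cap J_0)\,\omega(J\cap J_1)\le\theta^2$, so $\omega(J\cap J_i)\le\theta$ for some $i$. The image of each vertex of $J_{1-i}$ has degree at least $(\omega(J_{1-i})-\theta)K$, and the inequality follows.
\end{proof}

\subsection{Absorbing a branch}

Let $F$ be a branch at $v$, with root $w$. Then $S-F$ is a branch at $w$, and its root is $v$.

\begin{definition}[Absorbable]
The branch $F$ is \emph{absorbable} if $S-F$ has a placement as a branch at $w$. If $\omega(S-F)\le\frac32\delta$, we require in addition that the centres of this placement can be partitioned into at most two groups.
\end{definition}

\begin{lemma}[Key lemma]\label{lem:key}
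In the situation of Lemma~\ref{lem:block}, suppose that $f<\delta$. Then
\begin{equation}\label{eq:K0}
\tau\rho<u.
\end{equation}
Suppose further that every centre has mass at most $\delta$. Let $F^*$ be a branch at $v$ that is not absorbable, and assume that $g:=1-\omega(F^*)>\delta$. Call a group of the given placement \emph{large} if it is disjoint from $F^*$ and has mass at least $\max\{\tau,g-\delta\}$.
\begin{enumerate}[(i)]
\item If $J_1,\dots,J_q$ are disjoint large groups with masses $\mu_1,\dots,\mu_q$, where $0\le q\le2$, then
\[\tau\rho+\delta\sum_{i=1}^q(\mu_i-\tau)<gu.\]
\item If $v$ is a connector and there is a large group of mass $\mu\ge u-\tau$, then
\[\tau\rho+(\tau-u+\mu)(\rho-g)<gu.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the set given by Lemma~\ref{lem:block}, and define $a$, $\bar a$ and $\lambda$ with respect to $R$. If $v$ is a connector, let $\cY=\cB$. If $v$ is a centre, let $\cY$ be the set of all clusters adjacent to a cluster of $\cB$. By the definitions of $B$ and $C$, each vertex outside $\bigcup\cY$ has fewer than $\theta K$ neighbours in $R$. So Fact~\ref{fact}(i) implies that, for every $X\subseteq U$ and all weights $h(D)\in[0,1]$,
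\begin{equation}\label{eq:count}
\sum_Dh(D)\,e(R\cap D,X)\le|X|\cdot\max_P\sum_Dh(D)\,d(P,D)\,|R\cap D|+2\theta K^2.
\end{equation}
Here the maximum is taken over the clusters $P\in\cY$ that meet $X$, and is $0$ if there are none.

Each $P\in\cY$ satisfies $a(P)<1$. Otherwise, by~\eqref{eq:span}, we could apply Lemma~\ref{lem:pair} with $L=S$, $P_0=P_1=P$ and all centres in the second set, which contradicts Lemma~\ref{lem:hall}. Now~\eqref{eq:count}, with $h\equiv1$ and $X=U$, gives $(\tau+\frac\eps2)(\rho+\frac\eps4)\le u+2\theta$. As $\theta\ll\eps$, this proves~\eqref{eq:K0}.

\medskip

For the rest of the proof, let $L=S-F^*$, and let $w$ be the root of $F^*$. We start with an observation. Suppose that Lemma~\ref{lem:pair} applies to $L$, with clusters $Q,P_0,P_1$ and a partition $(I_0,I_1)$ of the centres of $L$. Suppose also that one of the following holds:
\begin{enumerate}[(A)]
\item $v$ is a centre, $v\in I_0$ and $P_0\in\cA$;
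\item $v$ is a connector, $P_0,P_1\in\cB$, and either $Q\in\cA$ or $I_1$ contains no neighbour of $v$.
\end{enumerate}
Then we obtain a placement of $L$ as a branch at $w$. In case~(B), we take $Q_0=Q$ if $Q\in\cA$, and otherwise let $Q_0\in\cA$ be adjacent to $P_0$. In this placement $I_0$ is a group, and so is $I_1$ if $\omega(I_1)\le\delta$. Indeed, in case~(A) the vertex $w$ is a connector whose only neighbour in $L$ is $v$, and in case~(B) we have $\cR(w)=\cB$.

\medskip

\noindent\textbf{Step 1.} \emph{Every $P\in\cY$ satisfies $a(P)<g$.}

\smallskip

Suppose that $a(P)\ge g$. Partition the centres of $L$ into sets $I_0$ and $I_1$ such that $\omega(I_0)\le\delta$, such that $v\in I_0$ if $v$ is a centre, and such that $\omega(I_1)\le\delta$ if $g\le\frac32\delta$. To meet the last requirement, note that some set of centres of $L$ has mass in $[\frac\delta2,\delta]$: take a single centre of mass at least $\frac\delta2$ if there is one, and otherwise collect centres greedily.

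Put $P_1=P$. If $v$ is a connector, let $P_0=P$, and let $Q\in\cA$ be adjacent to $P$. If $v$ is a centre, let $Q\in\cB$ be adjacent to $P$, and let $P_0\in\cA$ be adjacent to $Q$. By~\eqref{eq:span} and the observation, $F^*$ is absorbable, a contradiction.

\medskip

\noindent\textbf{Step 2.} \emph{Let $J$ be a large group of mass $\mu$, and let $U_J=\bigcup_{s\in J}U_s$. Then there are $z\in[\delta,g)$ and weights $h(D)\in[0,1]$ such that}
\begin{align}
\sum_Dh(D)\,|R\cap D|&\ge|R|-zK,\label{eq:h1}\\
\sum_Dh(D)\,e(R\cap D,U_J)&\le\big(\mu(g-z)+2\theta\big)K^2,\label{eq:h2}
\end{align}
\emph{and, if $v$ is a connector,}
\begin{equation}\label{eq:h3}
e(R,U_J)\le(\mu z+2\theta)K^2.
\end{equation}

Let $J$ be anchored at $Q$, so that every cluster meeting $U_J$ is adjacent to $Q$. If $v$ is a centre, then $Q\in\cB$, and we let $P_0\in\cA$ be adjacent to $Q$. If $v$ is a connector, we let $P_0\in\cB$ be adjacent to $Q$, with $a(P_0)$ as large as possible. (If there is no such cluster, then $U_J$ avoids $\bigcup\cY$, and $z=\delta$ and $h\equiv1$ will do.) In both cases $P_0\in\cY$. Put
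\[z=\bar a(P_0)\qquad\text{and}\qquad h(D)=1-d(P_0,D).\]
Then $z<g$ by Step~1, and~\eqref{eq:h1} holds. Also,~\eqref{eq:h3} follows from~\eqref{eq:count} and the choice of $P_0$.

Let $P_1\in\cY$ be adjacent to $Q$. Let $I_1=J$, and let $I_0$ consist of the other centres of $L$. Both sets have mass at most $\delta$, because $J$ is a large group. Since $v$ does not belong to any branch at $v$, the definition of a group shows that (A) or~(B) holds. As $F^*$ is not absorbable, the last hypothesis of Lemma~\ref{lem:pair} must fail. That is, $\lambda(P_0,P_1)<g-z$. Now~\eqref{eq:h2} follows from~\eqref{eq:count}.

\medskip

\noindent\textbf{Step 3.} \emph{Proof of (i).}

\smallskip

Let $z_i$ and $h_i$ be given by Step~2 for $J_i$. Put $h=\prod_ih_i$ and $Z=\sum_iz_i$. We claim that
\begin{equation}\label{eq:almost}
\tau(\rho-Z)<\sum_i\mu_i(g-z_i)+\Big(u-\sum_i\mu_i\Big)g.
\end{equation}
This is clear if $\rho<Z$, as $\tau>0$. So let $\rho\ge Z$. Since $1-h\le\sum_i(1-h_i)$, Lemma~\ref{lem:block} and~\eqref{eq:h1} give
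\[\sum_Dh(D)\,e(R\cap D,U)\ge\big(\tau+\tfrac\eps2\big)\big(\rho-Z+\tfrac\eps4\big)K^2\ge\big(\tau(\rho-Z)+\tfrac{\eps^2}8\big)K^2.\]
We bound the contribution of each $U_{J_i}$ to the left-hand side by~\eqref{eq:h2}, using $h\le h_i$. The rest of $U$ has at most $(u-\sum_i\mu_i)K$ vertices, and we bound its contribution by~\eqref{eq:count} and Step~1. As $6\theta<\eps^2/8$, this proves~\eqref{eq:almost}.

Rearranging~\eqref{eq:almost} gives $\tau\rho+\sum_iz_i(\mu_i-\tau)<gu$. Since $z_i\ge\delta$ and $\mu_i\ge\tau$, we obtain~(i).

\medskip

\noindent\textbf{Step 4.} \emph{Proof of (ii).}

\smallskip

Let $J$ be the group, and take $z$ and $h$ from Step~2. Counting $e(R,U)$ with the help of~\eqref{eq:h3},~\eqref{eq:count} and Step~1 gives
\[\tau\rho<\mu z+(u-\mu)g.\]
Next, $|U\setminus U_J|\le(u-\mu)K$. So each vertex of $R$ has at least $(\tau-u+\mu+\frac\eps2)K$ neighbours in $U_J$. As $\rho=\Delta\ge g>z$, we deduce from~\eqref{eq:h1} and~\eqref{eq:h2} that
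\[(\tau-u+\mu)(\rho-g)\le(\tau-u+\mu)(\rho-z)<\mu(g-z).\]
Adding the two inequalities proves (ii).
\end{proof}

\section{Embedding unbalanced trees}\label{sec:proofs}

\subsection{An approximate version of Conjecture~\ref{conj}:\\ the proof of Theorem~\ref{main}}

We work in the setting of Section~\ref{sec:tree}, with
\[\delta=\tfrac{1+\alpha}2\in\left[\tfrac12,\tfrac23\right]\qquad\text{and}\qquad\Delta=2(1-\alpha)=4(1-\delta).\]
For any $f$, writing $\tau=\delta-f$, we have
\begin{equation}\label{eq:id}
\tau\Delta=(1-f)^2-(f-\alpha)^2\qquad\text{and}\qquad(1-f)-2\tau=f-\alpha.
\end{equation}

If some centre $v$ had mass at least $1-\delta$, then all branches at $v$ could be placed as a single group, contrary to Lemma~\ref{lem:hall}. So every centre has mass less than $1-\delta\le\delta$. Call a branch \emph{small} if its mass is less than $1-\delta$. Lemma~\ref{lem:key} applies whenever $F$ and $F^*$ are small. Note that if $F$ is blocked, then $u\le1-f$.

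\begin{claim}\label{cl:absorb}
In the situation of Lemma~\ref{lem:block}, let $F$ be a small branch. Then $F$ is absorbable in each of the following cases:
\begin{enumerate}[(a)]
\item $v$ is a centre and $f\le\frac14$;
\item the placed centres form at most two groups, and $v$ is a centre or $f\ge\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:key} with $F^*=F$ and $g=1-f$. If $v$ is a centre, then $u\le g$ implies that
\begin{equation}\label{eq:rhoc}
\rho\ge\delta(3-4\delta+f)/f.
\end{equation}

In case (a), Lemma~\ref{lem:key}(i) with $q=0$ gives $\tau\rho<g^2$, and so
\[\delta(\delta-f)(3-4\delta+f)<f(1-f)^2\le\tfrac9{64}.\]
On the rectangle $\delta\in[\frac12,\frac23]$, $f\in[0,\frac14]$, the left-hand side is a product of positive affine functions. It is therefore log-concave, and attains its minimum at a corner. Its values at the corners are $\frac14$, $\frac5{32}$, $\frac4{27}$ and $\frac{35}{216}$. All of them exceed $\frac9{64}$, a contradiction.

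In case (b), each group of mass at least $\tau$ is large, since $g-\delta=\tau-\alpha$. For these groups, the sum in Lemma~\ref{lem:key}(i) is at least $u-2\tau$. Hence
\begin{equation}\label{eq:two}
\tau(\rho-2\delta)<(g-\delta)u\le(g-\delta)g.
\end{equation}
If $v$ is a connector, then by~\eqref{eq:id},
\[\tau(\Delta-2\delta)-(g-\delta)g=(f-\alpha)(\delta-f+\alpha)\ge0,\]
contrary to~\eqref{eq:two}. If $v$ is a centre, put $t=g-\delta>0$ and $s=2-3\delta\ge0$. Then $\tau=t+\alpha$ and $\alpha+s=1-\delta$, and~\eqref{eq:rhoc} says that $\rho-2\delta\ge\delta(t+s)/f$. So
\[\tau(\rho-2\delta)\ge\frac{\delta(t+\alpha)(t+s)}f\ge\frac{\delta(1-\delta)\,t}f\ge(1-f)\,t,\]
where the last step uses $f<1-\delta\le\frac12$. This contradicts~\eqref{eq:two} again.
\end{proof}

Call a branch $F$ at $v$ \emph{useful} if it is small and absorbable and, in case $v$ is a centre, it is also blocked for some placement as in Lemma~\ref{lem:block}. We will show that a useful branch exists, and that every useful branch properly contains another. As $S$ is finite, this is the desired contradiction.

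\begin{claim}\label{cl:start}
There is a useful branch.
\end{claim}

\begin{proof}
Root $S$ anywhere, and let $v$ be a lowest vertex that, together with its descendants, has mass at least $1-\delta$. Then every branch at $v$ has mass at most $\delta$, and all but at most one of them are small.

In each of the following cases, we place the branches at $v$ as groups in a certain order. The first group is never blocked. By Lemma~\ref{lem:hall}, some later branch $F$ is blocked, and in each case it will be small. We let $f$ be its mass, and use the notation~\eqref{eq:rho}.

\medskip

\noindent\textbf{Case 1:} $v$ is a centre.

\smallskip

Place the branches singly, in order of decreasing mass. If $f>\frac14$, then at most two branches precede $F$. So $F$ is useful by Claim~\ref{cl:absorb}.

\medskip

\noindent\textbf{Case 2:} $v$ is a connector, and some union of branches has mass in $[1-\delta,\delta]$.

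\smallskip

Choose such a union that is maximal under inclusion, and contains the branch that is not small if there is one. Let $\mu$ be its mass. Place this union first, and then the other branches singly. By maximality, $\mu>\tau$. Suppose that $F$ is not absorbable, and apply Lemma~\ref{lem:key} with $F^*=F$ and $g=1-f$. The first group is large.

If $f\ge\alpha$, then $\mu-\tau\ge1-\delta-\tau=f-\alpha$. So Lemma~\ref{lem:key}(i) and~\eqref{eq:id} give $\delta(f-\alpha)<(f-\alpha)^2$, which is false.

If $f<\alpha$, then $\tau-u+\mu\ge2\tau-g=\alpha-f>0$. Also $\Delta-g=1-2\alpha+f\ge\alpha-f$, as $\alpha\le\frac13$. So Lemma~\ref{lem:key}(ii) gives $\tau\Delta+(\alpha-f)^2<g^2$, contrary to~\eqref{eq:id}.

\medskip

\noindent\textbf{Case 3:} $v$ is a connector, and no union of branches has mass in $[1-\delta,\delta]$.

\smallskip

Now all branches are small. Choose a union of branches whose mass $\mu$ is as large as possible subject to $\mu<1-\delta$. Place it first, and then the other branches singly, in order of decreasing mass. Adding any further branch to this union gives mass greater than $\delta$. In particular, $\mu>\tau$ and $f>2\delta-1=\alpha$.

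Suppose that $f>\frac14$. Since $\mu\ge f$, at most two groups precede $F$. So $F$ is useful by Claim~\ref{cl:absorb}(b).

Suppose that $f\le\frac14$. Let $F^*$ be a heaviest branch outside the first group, and let $g=1-\omega(F^*)\le1-f$. The branches other than $F^*$ outside the first group have total mass $g-\mu<1-\delta$. Hence the first group is large, and $g-\mu\le\mu$ by the choice of $\mu$. If $F^*$ is not absorbable, then Lemma~\ref{lem:key}(i) gives $\tau\Delta+\delta(\frac g2-\tau)<g(1-f)$. So
\[\tau(\Delta-\delta)<g\left(1-f-\tfrac\delta2\right)\le(1-f)\left(1-f-\tfrac\delta2\right).\]
By~\eqref{eq:id}, this says that $\frac\delta2(f-\alpha)<(f-\alpha)^2$. But $0<f-\alpha\le\frac14\le\frac\delta2$, a contradiction. Thus $F^*$ is useful.
\end{proof}

\begin{claim}\label{cl:step}
Every useful branch properly contains a useful branch.
\end{claim}

\begin{proof}
Let $F_0$ be a useful branch at $v$, with root $w$ and mass $p<1-\delta$. Start with a placement of $S-F_0$ as in the definition of an absorbable branch. Place the other branches at $w$ singly, in order of decreasing mass. These branches lie in $F_0-w$, so they are small. By Lemma~\ref{lem:hall}, one of them, say $F$, is blocked. Let $f$ be its mass. We have to show that $F$ is absorbable.

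Suppose first that $w$ is a connector. Then $v$ is a centre, and $F_0$ was blocked. Let $A'$ be the set given by Lemma~\ref{lem:block}(iii) for $F_0$, and let $R$ be the set given by Lemma~\ref{lem:block} for $F$. As $A'\subseteq\bigcup\cA$, we have $|A'\cap R|\ge(\Delta-1+p+\frac\eps4)K$. Counting the edges between $A'\cap R$ and the current set $U$ gives
\[\big(\delta-f+\tfrac\eps2\big)\big(3-4\delta+p+\tfrac\eps4\big)\le p(1-f)+\sqrt\theta.\]
Therefore
\[(\delta-f)(3-4\delta)<p(1-\delta)<(1-\delta)^2.\]
Since $3-4\delta\ge1-\delta$, it follows that $f>2\delta-1=\alpha$. Since
\[\left(\delta-\tfrac14\right)(3-4\delta)-(1-\delta)^2=5\left(\delta-\tfrac12\right)\left(\tfrac7{10}-\delta\right)\ge0,\]
it also follows that $f>\frac14$.

If $w$ is a centre and $f\le\frac14$, then we are done by Claim~\ref{cl:absorb}(a). So we may assume that $f>\frac14$, and that $w$ is a centre or $f>\alpha$. As $p<\frac12$, the branch $F$ was the first one we tried to add. Moreover, $\omega(S-F_0)=1-p<\frac34\le\frac32\delta$, so the placed centres form at most two groups. Hence $F$ is absorbable by Claim~\ref{cl:absorb}(b).
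\end{proof}

This completes the proof of Theorem~\ref{main}. For Corollary~\ref{cor}, we may assume that $\eps\le1$, and apply the theorem with $\frac\eps3$ in place of both $\eps$ and $\alpha$. \qed

\subsection{Minimum degree below $\frac k2$:\\ the proof of Theorem~\ref{main2}}

We work in the setting of Section~\ref{sec:tree}, with the given $\delta$ and with $\Delta=(1-b)^2/(\delta-b)$. The vertex $z$ is not a leaf, so it belongs to $S$. Every branch at $z$ has mass at most $b$.

Suppose that a branch $F$ of mass $f\le b$ is blocked at some vertex $v$, and put $g=1-f>\delta$. As $\delta\le\frac12$, the function $(1-f)^2/(\delta-f)$ is increasing on $[0,\delta)$. Hence
\begin{equation}\label{eq:mono}
\tau\Delta\ge g^2.
\end{equation}
If $v$ is a centre, then $u\le g$ and $g-\tau=1-\delta$ give
\[\tau\rho\ge\frac\delta f\,(g^2-\tau g)=\frac{\delta(1-\delta)}f\,g\ge g^2.\]
So $\tau\rho\ge g^2\ge gu$, whether $v$ is a centre or a connector.

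Now place the branches at $z$ singly. By Lemma~\ref{lem:hall}, one of them is blocked. If $\omega(z)>\delta$, then $z$ is a centre and $u<g-\delta$, so that
\[u(1+\tau)<(g-\delta)(g+\delta)<g^2.\]
With~\eqref{eq:mono} this gives $\tau\rho\ge\tau(\Delta-u)>u$, contrary to~\eqref{eq:K0}.

Hence every centre has mass at most $\delta$. By Lemma~\ref{lem:key}(i) with $q=0$, the blocked branch $F$ is absorbable. Starting from a placement of $S-F$, we place the other branches at the root of $F$. One of them is blocked, and for the same reason it is absorbable. Continuing in this way gives an infinite strictly decreasing sequence of branches, a contradiction. \qed

\section{Conclusion}\label{sec:conc}

\subsection{The error term}

The error term in Corollary~\ref{cor} cannot be removed altogether, even for trees with a colour class of size two. The following example is in the spirit of the one found by Hyde and Reed~\cite{HR}.

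\begin{example}
Let $d$ be large and $k=2d$. Let $T$ consist of two stars with $d-1$ leaves each, and a vertex joined to both their centres. Let $G$ be obtained by adding a universal vertex $x$ to a $(d-1)$-regular graph $H$ of order $4d$ and diameter two, for instance a suitable Cayley graph of $\mathbb Z_{4d}$. Then $\delta(G)=\frac k2$ and $\Delta(G)=2k$, but $G$ does not contain $T$.
\end{example}

To see this, note that a centre mapped to $H$ needs all $d$ neighbours of its image, including $x$, for its own neighbours. So neither centre is mapped to $x$, and their common neighbour is. The images of the centres are then at distance at least three in $H$, which is impossible.

We do not know whether $\delta(G)>\frac k2$ is enough in Corollary~\ref{cor}.

\subsection{Trees with two large colour classes}

We used the small colour class in two ways. First, all centres of a group fit into one cluster, which is what confines their leaves to essentially one neighbourhood. Second, the connectors need no room of their own, so a branch can be placed as soon as we find vertices with many free neighbours. If both colour classes have linear size, then the neighbours of those vertices need free neighbours as well. This can fail when $x$ sees both sides of a bipartite part of $G$ in which one side has already been filled.

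Lemma~\ref{lem:key} does not cover that situation, and we leave the approximate form of Conjecture~\ref{conj} for arbitrary trees open. A natural next case is that of trees with $o(k)$ internal vertices and linearly many leaves in each colour class, where only the second difficulty arises.

\end{document}
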